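\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{\scshape Building an arbitrary fixed graph with restricted budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the graph process of Frieze, Krivelevich and Michaeli, a player called Builder sees a proportion $p$ of the edges of $K_n$ in random order and may accept a limited number of them.
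We characterise, up to few edges, the fixed graphs that Builder can construct with budget $p^{-\nu}$.
Every graph with an orientation of a certain kind can be constructed, and every graph that can be constructed has such an orientation after the deletion of $O(\nu^{2/3})$ edges per vertex on average.
As a consequence, we determine the exponent of the optimal budget asymptotically for graphs sampled from any graphon, and we find explicit formulas for dense regular and biregular graphs.
We also prove that computing this exponent is NP-hard.
All results extend to the subgraph query problem of Conlon, Fox, Grinshpun and He.
\end{abstract}
\noindent
\textbf{MSC class:} 05C80, 05C20, 68Q17

\section{Introduction}

Frieze, Krivelevich and Michaeli~\cite{FKM} proposed the following online version of the random graph process.
The edges of $K_n$ are proposed to \emph{Builder} in uniformly random order, one per round, and each of them must be accepted or rejected on the spot.
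A \emph{$(t,b)$-strategy} is a possibly random rule for these decisions which runs for $t$ rounds and accepts at most $b$ edges.
The general problem is to find the pairs $(t,b)$ for which Builder can obtain a given property \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to 1 as $n\to\infty$.

In this paper, the property is the containment of a fixed graph $H$.
If the budget is unlimited, a classical theorem of Bollob\'as~\cite{Bol} says that the time needed is determined by the maximum density $m(H)=\max_{J\subseteq H}|E(J)|/|V(J)|$.
We look for the parameter that takes over this role when the budget is restricted.

\paragraph{Constructions with restricted budget: known results.}
Several spanning properties are well understood.
Lichev~\cite{Lic} showed that $d$-connectivity can be obtained with asymptotically optimal time and budget simultaneously.
The same holds for perfect matchings and Hamilton cycles~\cite{Ana,FKM}; see also~\cite{KL} for the minimum degree at the hitting time.
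For clique factors and powers of Hamilton cycles there is a trade-off between time and budget, which was found by Espuny D\'iaz, Garbe, Naia and Smith~\cite{EGNS}.

For fixed graphs, the trade-off has been computed one family at a time.
\begin{itemize}
\item Trees and cycles were treated in~\cite{FKM}.
\item I\v{l}kovi\v{c}, Le\'on and Shu~\cite{ILS} treated the diamond and the fans.
\item Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c~\cite{AEPS} treated wheels, and trees with an additional universal vertex. They also gave a lower bound for all graphs, which they do not expect to be tight in general.
\end{itemize}
Both~\cite{FKM} and~\cite{ILS} ask for tools that apply to a general graph $H$.

The situation is similar for the \emph{subgraph query problem} of Conlon, Fox, Grinshpun and He~\cite{CFGH}.
It asks for the least number $f(H,p)$ of adjacency queries needed to find $H$, with probability at least $1/2$, in an infinite random graph with edge probability $p$.
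It was shown in~\cite{CFGH} that the exponent of $1/p$ in $f(K_k,p)$ lies between $(2-\sqrt2)k-O(1)$ and $2k/3$, and the upper bound was conjectured to be asymptotically correct; see also the recent preprint~\cite{Cost} on that conjecture.
For general $H$, there is a lower bound in terms of matchings~\cite{CFGH} and an upper bound in terms of the degeneracy~\cite{ABHM}.
Already for $K_{d,d}$, these bounds give the exponents $(4-2\sqrt3+o(1))d$ and $d$.

\paragraph{The main results.}
We measure time by a constant $L>1$ and set
\[q=n^{1/L}\qquad\text{and}\qquad t=\Big\lfloor \tbinom n2/q\Big\rfloor .\]
Thus, Builder sees a proportion $1/q$ of all pairs.
The \emph{budget exponent} $\beta_L(H)$ is the infimum of all $\nu>0$ for which some $(t,q^{\nu})$-strategy a.a.s.\ constructs a copy of $H$.
For the query problem, we set $\beta_\infty(H)=\limsup_{p\to0}\log f(H,p)/\log(1/p)$.

Consider an orientation of $H$, and call an arc \emph{cyclic} if it lies on a directed cycle.
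Let $d^+(v)$ be the out-degree of a vertex $v$, and let $c^+(v)$ be the number of cyclic arcs leaving $v$.
We define the \emph{cost} of the orientation as
\[\max\Big\{\max_{v}\, d^+(v),\ \max_{uv\text{ cyclic}}\big(c^+(u)+c^+(v)\big)\Big\}.\]
Let $\Phi_L(H)$ be the least cost of an orientation whose out-degrees are all smaller than $L$, with $\Phi_L(H)=\infty$ if there is no such orientation.
Minimising the cost over acyclic orientations gives the degeneracy, but directed cycles often make the cost much smaller.
Whenever $\Phi_L(H)$ is finite, it lies between $\lceil m(H)\rceil$ and $2\lceil m(H)\rceil$.

\begin{theorem}\label{thm main}
Fix a graph $H$ and real numbers $L>1$ and $\nu\ge1$.
\begin{enumerate}[(a)]
\item We have $\beta_L(H)\le \Phi_L(H)$.
\item Suppose that some $(t,q^{\nu})$-strategy constructs a copy of $H$ with probability not tending to $0$.
Then one can delete at most $14\nu^{2/3}|V(H)|$ edges of $H$ to obtain a graph $H'$ with $\Phi_L(H')\le\nu$.
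\end{enumerate}
Both statements also hold for $L=\infty$, where the strategy in (b) is an algorithm making at most $p^{-\nu}$ queries.
\end{theorem}

No assumption is made on the graph or on the strategy, and there is no loss in the exponent.
In view of (a), the relevant values of $\nu$ are $O(m(H))$.
Hence, if $H$ has average degree of order $m(H)$, only a proportion $O(m(H)^{-1/3})$ of its edges is deleted.
These edges may still affect $\Phi_L$, so Theorem~\ref{thm main} does not give the exact exponent of every individual graph, and we leave that problem open.
However, it gives the asymptotic value of the exponent for large dense graphs of every limiting shape.

Recall that a \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$.
The graph $G(k,W)$ is obtained by sampling independent uniform points $x_1,\ldots,x_k\in[0,1]$ and joining each pair $ij$ independently with probability $W(x_i,x_j)$.
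Examples include blow-ups of an arbitrary graph with parts in arbitrary proportions.

\begin{corollary}\label{cor graphon}
Fix a graphon $W$, and let $H_k=G(k,W)$ and $L_k\in[k,\infty]$.
As $k\to\infty$, the ratios $\beta_{L_k}(H_k)/k$ and $\Phi_\infty(H_k)/k$ converge in probability to the same constant.
\end{corollary}

For regular and biregular graphs we obtain the whole trade-off explicitly.
The condition on $\ell$ below says that the time is above the threshold for the appearance of the graph.

\begin{corollary}\label{cor regular}
Fix $0<a_1\le a_2$ and $\ell\in\big(\tfrac{a_1a_2}{a_1+a_2},\infty\big]$, and set
$\nu_0=\tfrac23\big(a_1+a_2-\sqrt{a_1^2-a_1a_2+a_2^2}\big)$.
Let $d\to\infty$, and let $H_d$ be a graph on $o(d^{4/3})$ vertices, none of them isolated, in which every edge joins a vertex of degree $(a_1+o(1))d$ to a vertex of degree $(a_2+o(1))d$. Then
\[\frac{\beta_{\ell d}(H_d)}{d}\longrightarrow
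\begin{cases}\nu_0&\text{if }\ell\ge\nu_0,\\ 2\sqrt{(a_1-\ell)(a_2-\ell)}&\text{if }\ell<\nu_0.\end{cases}\]
\end{corollary}

For instance, when time is plentiful, the exponent is $(2/3+o(1))d$ for $K_{d,d}$ and $(1/3+o(1))k$ for almost every graph on $k$ vertices.
Cliques are covered as well, but we claim no novelty in that case.

The density $m(H)$ and the degeneracy can be computed in polynomial time.
Our last result shows that, unless $\mathrm P=\mathrm{NP}$, no parameter of this kind describes the budget exponent.

\begin{theorem}\label{thm hard}
Given a graph $H$, it is NP-hard to compute $\beta_L(H)$ within an additive error of $1$, both for $L=|V(H)|$ and for $L=\infty$.
\end{theorem}

\noindent
\textbf{Outline of the proof of Theorem~\ref{thm main}.}
For (a), Builder embeds the strong components of the orientation one at a time.
For each component, Builder first collects candidates for its vertices and then accepts the edges between the candidate sets.
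This extends the strategy for cliques from~\cite{CFGH}.

For (b), we recover an orientation from an arbitrary successful run.
We follow the final copy of $H$ through time and \emph{freeze} a set of its vertices as soon as there are few ways to place it.
Few edges of the copy can arrive after both their ends are frozen.
Thus, just before a set freezes, it is nearly complete and still has many placements.
Among these placements we choose an extremal subfamily, in which each vertex is either fixed or nearly independent of most other vertices.
The logarithm of the number of candidates for a vertex then bounds its number of cyclic arcs.
The choice of the subfamily is inspired by the pinning lemma~\cite{Mon,RT} and by the use of spread families in~\cite{ALWZ}.\\

\noindent
\textbf{Notations.}
We write $G_s$ for the graph of edges accepted up to round $s$, and $\lg$ for the logarithm to base $q$.
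In Sections~\ref{sec prelim}--\ref{sec lower}, the graph $H$ has $k$ vertices, the parameters $H,L,\nu$ are fixed, and $n$ is sufficiently large in terms of them.
In particular, $\lg\log n=o(1)$.
We take $L$ finite and treat $L=\infty$ in Remark~\ref{rem query}.

\section{Preliminaries}\label{sec prelim}

We generate the process by giving each pair $e$ an independent uniform time $\tau_e\in[0,1]$ and proposing the pairs in increasing order of time.
The sorted list of times is independent of this order.
Hence Builder may sample it privately, and then knows $\tau_e$ when $e$ is proposed.
By Chernoff's inequality (we refer to~\cite{JLR} for all standard concentration bounds), a.a.s.
\begin{equation}\label{eq times}
\{e:\tau_e\le 1/(2q)\}\ \subseteq\ \{e: e\text{ is proposed by round }t\}\ \subseteq\ \{e:\tau_e\le 2/q\}.
\end{equation}
Our orientations come from the following theorem of Hakimi.

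\begin{lemma}[\cite{Hak}]\label{lemma hakimi}
Fix a graph $J$ and non-negative integers $(x_v)_{v\in V(J)}$.
There is an orientation of $J$ with $d^+(v)\le x_v$ for all $v$ if and only if $|E(J[Y])|\le\sum_{v\in Y}x_v$ for all $Y\subseteq V(J)$.
\end{lemma}

\noindent
In particular, suppose that every edge is split into two non-negative \emph{shares} with sum 1, one for each end.
Then there is an orientation in which the out-degree of each vertex exceeds its total share by at most 1.

For the rest of this section, fix a $(t,q^\nu)$-strategy and set $\mu=\min(\nu+1,L)$.
The next lemma is the only way in which we use that Builder cannot see the future.

\begin{lemma}\label{lemma announce}
An observer watches the process and Builder's decisions.
At the start and after each round, the observer may announce pairs that have not been proposed or announced yet.
Then, for every $m\ge0$, the probability that at least $m$ pairs are announced and all announced pairs are proposed by round $t$ is at most $q^{-m}$.
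\end{lemma}
\begin{proof}
At any moment, let $a$ be the number of pairs announced so far, and let $\pi$ be the conditional probability that all of them are proposed by round $t$.
Revealing a round preserves the expectation of $q^a\pi$.
Suppose that a new pair is announced after round $s$, while $w$ previously announced pairs are still to be proposed.
Then $\pi$ is multiplied by $\max(t-s-w,0)/(\binom n2-s-w)\le1/q$.
Thus $q^a\pi$ is a supermartingale starting from 1, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lemma codegree}
A.a.s., for every $j\in[k]$, every set of $j$ vertices has at most $(\log n)^2q^{\max(\mu-j,0)}$ common neighbours in $G_t$.
\end{lemma}
\begin{proof}
Fix a set $X$ of size $j$ and let $m=\lceil(\log n)^2q^{\max(\mu-j,0)}\rceil$.
By Lemma~\ref{lemma announce}, the set $X$ has $m$ common neighbours with probability at most $\binom nmq^{-jm}\le(\mathrm eq^{L-j}/m)^m$.

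For a second bound, number the accepted edges in order of acceptance, and describe each common neighbour $y$ by the number of the first edge accepted between $y$ and $X$.
Fix a set of $m$ numbers.
Whenever an edge $xy$ with one of these numbers is accepted, where $x\in X$ and $y\notin X$, the observer announces the other $j-1$ pairs between $y$ and $X$ if this is allowed.
If the numbers describe $m$ distinct common neighbours, then $(j-1)m$ pairs are announced and all of them are proposed.
A union bound over the sets of numbers gives probability at most $(\mathrm eq^{\nu+1-j}/m)^m$.

The smaller of the two bounds is $(\mathrm eq^{\mu-j}/m)^m\le \mathrm e^{-(\log n)^2}$, which allows a union bound over $X$.
\end{proof}

Now fix a partition $(V_v)_{v\in V(H)}$ of the vertices of $K_n$.
We call a map $\psi$ on a subset of $V(H)$ \emph{canonical} if $\psi(v)\in V_v$ for all $v$ in its domain.
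Our last lemma is a first moment bound which holds for all candidate sets at once, at the price of a few exceptional pairs.
It is in the spirit of the deletion method of R\"odl and Ruci\'nski~\cite{RR}.

\begin{lemma}\label{lemma exceptional}
A.a.s.\ the following holds for all $U\subseteq V(H)$ and all non-empty sets $S_v\subseteq V_v$, $v\in U$.
For every edge $uv$ of $H[U]$, one can declare at most $(\log n)^4\max(|S_u|,|S_v|)$ pairs between $S_u$ and $S_v$ \emph{exceptional} so that the following is true.
If $J\subseteq H[U]$ and some $\psi\in\prod_{v\in U}S_v$ sends all edges of $J$ to non-exceptional edges of $G_t$, then
\[|E(J)|\le\sum_{v\in V(J)}\lg|S_v|+\frac12 .\]
\end{lemma}
\begin{proof}
Let $G$ be the binomial random graph of all pairs $e$ with $\tau_e\le2/q$.
By~\eqref{eq times}, a.a.s.\ $G_t\subseteq G$.
Given the sets $S_v$ and a graph $J\subseteq H[U]$, order the vertices $v_1,v_2,\ldots$ of $J$ so that $|S_{v_1}|\le|S_{v_2}|\le\ldots$.
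We construct a family $\cC$ of tuples, starting from the empty tuple.
For $j=1,2,\ldots$, first replace $\cC$ with $\cC\times S_{v_j}$, and then process the edges $v_iv_j$ of $J$ with $i<j$ one by one as follows.

The \emph{weight} of a pair in $S_{v_i}\times S_{v_j}$ is the number of tuples in $\cC$ that send $v_iv_j$ to this pair.
Divide the pairs of positive weight into $O(\log n)$ classes according to the interval $[2^h,2^{h+1})$ containing their weight.
Call a class \emph{light} if it contains at most $(\log n)^2|S_{v_j}|$ edges of $G$.
Declare all edges of $G$ in light classes exceptional, and keep in $\cC$ only the tuples that send $v_iv_j$ to an edge of $G$ in a class that is not light.

We claim that a.a.s., in all these procedures, every class $K$ that is not light contains at most $12|K|/q$ edges of $G$.
Fix $J$, the ordering, the edge $v_iv_j$ and the sets $S_{v_1},\ldots,S_{v_j}$, and let $z=|S_{v_j}|$.
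The classes are then determined by the edges of $G$ that do not go between $V_{v_i}$ and $V_{v_j}$.
Hence the number of edges of $G$ in a class $K$ is conditionally distributed as $\mathrm{Bin}(|K|,2/q)$.
It exceeds $x=\max(12|K|/q,\,z(\log n)^2)$ with probability at most $(2\mathrm e|K|/(qx))^x\le2^{-z(\log n)^2}$.
Thanks to the ordering, there are at most $(n+1)^{kz}$ choices of $S_{v_1},\ldots,S_{v_j}$ for a given $z$.
The claim follows by a union bound over these choices, over $z\ge1$, and over $O(\log n)$ choices for everything else.

By the claim, processing an edge multiplies $|\cC|$ by at most $24/q$.
If $\psi$ is as in the statement, then its restriction to $V(J)$ is never discarded, so
$1\le(24/q)^{|E(J)|}\prod_{v\in V(J)}|S_v|$.
This gives the required inequality.
Finally, there are $O(1)$ graphs $J$, and each of them creates $O((\log n)^3\max(|S_u|,|S_v|))$ exceptional pairs between $S_u$ and $S_v$.
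\end{proof}

\section{Proof of the upper bound}\label{sec upper}

We prove Theorem~\ref{thm main}(a).
Fix an orientation of $H$ with cost $\Phi=\Phi_L(H)$ and out-degrees smaller than $L$.
Let $\eta>0$ be any constant such that $d^+(v)+\eta<L$ for all $v$, and reserve disjoint sets $R_v\subseteq V(K_n)$ of sizes $\lceil q^{d^+(v)+\eta}\rceil$.
Order the strong components so that every non-cyclic arc points to an earlier component.

Divide $[0,1/(2q)]$ into $2k$ \emph{phases} of length $p_0=1/(4kq)$.
At the start of a phase, Builder names a set of pairs, and then accepts those whose times fall in that phase.
By~\eqref{eq times}, a.a.s.\ all phases end by round $t$.
No pair will be named twice, and the strategy ignores pairs that are not named.
Thus, given the outcomes of the earlier phases, the named pairs are accepted independently with probability $p_0$.
Builder embeds the components in order and spends two phases on each component $Y$.\\

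\noindent
\textbf{Stage 1: collecting candidates.} (one phase, $O(q^{\Phi+\eta})$ named pairs)\\

\noindent
Every $v\in Y$ has $d^+(v)-c^+(v)$ neighbours in earlier components.
Builder names all pairs between their images and $R_v$.
The number of vertices of $R_v$ that become adjacent to all these images is binomial with mean $\Theta(q^{c^+(v)+\eta})$.
Hence a.a.s.\ Builder can select a set $S_v$ of $\lceil q^{c^+(v)+\eta/2}\rceil$ such vertices.\\

\noindent
\textbf{Stage 2: joining the candidates.} (one phase, $O(q^{\Phi+\eta})$ named pairs)\\

\noindent
For every edge $uv$ of $H[Y]$, Builder names all pairs between $S_u$ and $S_v$.
This edge is cyclic, so there are $O(q^{\Phi+\eta})$ such pairs.
Let $X$ count the maps in $\prod_{v\in Y}S_v$ that send all edges of $H[Y]$ to accepted edges.
Every set $Z\subseteq Y$ spans at most $\sum_{v\in Z}c^+(v)$ edges.
Grouping the pairs of maps by the set $Z$ on which they agree, we obtain
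\[\frac{\mathrm{Var}\,X}{(\E X)^2}\le\sum_{\emptyset\ne Z\subseteq Y}\Big(p_0^{|E(H[Z])|}\prod_{v\in Z}|S_v|\Big)^{-1}=O(q^{-\eta/2}).\]
Thus a.a.s.\ $X>0$, and the embedding extends to $Y$.

Altogether, $O(q^{\Phi+\eta})$ pairs are named.
As $\eta$ can be arbitrarily small, this proves Theorem~\ref{thm main}(a).

\section{Proof of the lower bound}\label{sec lower}

We turn to Theorem~\ref{thm main}(b).
Set $\delta=\nu^{2/3}$ and $\kappa=\nu^{-1/3}$.
A given embedding of $H$ is canonical for a uniformly random partition $(V_v)_{v\in V(H)}$ with probability $k^{-k}$.
Hence, for each $n$, we may fix a partition so that the probability that $G_t$ contains a canonical embedding of $H$ does not tend to 0.\\

\noindent
\textbf{Stage 1: freezing the vertices of the copy.}\\

\noindent
Let $\varphi$ be a canonical embedding of $H$ in $G_t$.
Let $H_s$ be the spanning subgraph of $H$ formed by the edges whose images lie in $G_s$.
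For disjoint sets $P,T\subseteq V(H)$, let $N_s(T\mid P)$ be the number of canonical maps on $T$ which, together with $\varphi|_P$, send every edge of $H_s[P\cup T]$ meeting $T$ to an edge of $G_s$.

Start with $P=\emptyset$, and do the following for $s=0,1,\ldots,t$.
As long as there is a non-empty set $T\subseteq V(H)\setminus P$ with
\[N_s(T\mid P)\le q^{3\delta|T|},\]
choose one by a fixed rule and add it to $P$.
We say that its vertices \emph{freeze at round $s$}.
Vertices that never enter $P$ are said to freeze at round $t+1$.
An edge of $H$ is \emph{late} if its image is accepted strictly after the rounds at which its two ends freeze.

\begin{lemma}\label{lemma late}
A.a.s.\ every canonical embedding of $H$ in $G_t$ has fewer than $3\delta k+1$ late edges.
\end{lemma}
\begin{proof}
Let $T_1,T_2,\ldots$ be the sets added to $P$, at rounds $s_1\le s_2\le\ldots$, and let $E_i$ be the set of edges of $H_{s_i}[T_1\cup\ldots\cup T_i]$ meeting $T_i$.
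Consider the canonical maps on $T_i$ which, together with $\varphi|_{T_1\cup\ldots\cup T_{i-1}}$, send $E_i$ to accepted edges.
List them by the round at which they acquire this property, breaking ties lexicographically.
At round $s_i$, the list contains $\varphi|_{T_i}$ and has length at most $q^{3\delta|T_i|}$.
So the position $m_i$ of $\varphi|_{T_i}$ in the list is at most $q^{3\delta|T_i|}$.

The \emph{certificate} of $\varphi$ consists of the triples $(T_i,E_i,m_i)$ and the set of late edges.
There are $O(q^{3\delta k})$ possible certificates.
Fix one with at least $3\delta k+1$ late edges and give it to the observer.
The observer maintains the above lists, takes the $m_i$-th entry of the $i$-th list as the image of $T_i$, and announces the image of each late edge as soon as both its ends are known.
If an announcement is not allowed, the observer stops.

Suppose that the certificate belongs to some embedding $\varphi$.
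By induction on $i$, the observer knows $\varphi|_{T_i}$ by the end of round $s_i$.
Hence the images of all late edges are announced before they are proposed, and they are all proposed by round $t$.
By Lemma~\ref{lemma announce}, this has probability at most $q^{-3\delta k-1}$.
A union bound over the certificates ends the proof.
\end{proof}

For infinitely many $n$, there is therefore an outcome that satisfies the conclusions of Lemmas~\ref{lemma codegree}, \ref{lemma exceptional} and~\ref{lemma late} and in which $G_t$ contains a canonical embedding $\varphi$ of $H$.
We fix such an outcome with $n$ large.
The rest of the proof is deterministic.\\

\noindent
\textbf{Stage 2: from many placements to a removable set.}\\

\noindent
Call a non-empty vertex set $U$ of a graph $J$ \emph{removable} if one can delete at most $9\delta|U|$ of the edges meeting $U$ and orient the other edges meeting $U$ so that:
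\begin{enumerate}[(R1)]
\item all arcs between $U$ and $V(J)\setminus U$ leave $U$;
\item every vertex of $U$ has out-degree at most $\nu$ and smaller than $L$;
\item for every arc $uv$ inside $U$, the numbers of out-neighbours of $u$ and of $v$ in $U$ sum to at most $\nu$.
\end{enumerate}

\begin{lemma}\label{lemma removable}
Fix $J\subseteq H$ and a non-empty set $T\subseteq V(J)$.
Suppose that there are more than $q^{3\delta|T|}$ canonical maps on $V(J)$ that agree with $\varphi$ outside $T$ and send all edges of $J$ meeting $T$ to edges of $G_t$.
Then $J$ has a removable set.
\end{lemma}
\begin{proof}
An isolated vertex forms a removable set, so assume that $J$ has none.
Let $\cF_0$ be the family of maps in the statement.
For a non-empty subfamily $\cF$ and $v\in T$, set $S_v(\cF)=\{\psi(v):\psi\in\cF\}$ and $s_v(\cF)=\lg|S_v(\cF)|$.
Since $G_t$ has at most $2q^\nu$ non-isolated vertices, we have $s_v(\cF)\le\nu+1/2$.
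Define
\[U(\cF)=\{v\in T:s_v(\cF)>0\}\qquad\text{and}\qquad\Psi(\cF)=\lg|\cF|-\kappa\sum_{v\in T}s_v(\cF)-|U(\cF)|.\]
Choose a non-empty $\cF\subseteq\cF_0$ maximising $\Psi$, and write $S_v,s_v,U$ for its parameters.
We have $\Psi(\cF_0)>3\delta|T|-2\delta|T|-|T|\ge0$, whereas $\Psi$ vanishes on families of size 1.
So $U\neq\emptyset$, and we will show that $U$ is removable.

By maximality, every non-empty $\cF'\subseteq\cF$ satisfies
\begin{equation}\label{eq extremal}
\kappa\sum_{v\in U}\big(s_v-s_v(\cF')\big)\le\lg\big(|\cF|/|\cF'|\big),
\end{equation}
and all terms of the sum are non-negative.
Moreover, keeping only the maps with the most frequent value at a vertex $v\in U$ increases $\Psi$ by at least $1-s_v$.
Hence $s_v\ge1$ for all $v\in U$.

Let $j_v$ be the number of neighbours of $v\in U$ in $V(J)\setminus U$.
The images of these neighbours are distinct and are the same for all maps in $\cF$, and $S_v$ lies in their common neighbourhood.
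If $j_v\ge1$, then Lemma~\ref{lemma codegree} gives $1\le s_v\le\max(\mu-j_v,0)+1/2$.
If $j_v=0$, then $s_v\le\min(\nu+1/2,L)\le\mu$.
In both cases,
\begin{equation}\label{eq outdeg}
s_v+j_v\le\mu+1.
\end{equation}

Next, we choose a typical member of $\cF$.
Apply Lemma~\ref{lemma exceptional} to the sets $(S_v)_{v\in U}$.
For $\psi\in\cF$, let $X(\psi)$ be the set of edges of $J[U]$ that $\psi$ sends to exceptional pairs.
For $u\in U$, let $\cF_{\psi,u}$ consist of all $\psi'\in\cF$ with $\psi'(u)=\psi(u)$ and $X(\psi')=X(\psi)$.
We claim that some $\psi\in\cF$ has the following properties for all $u\in U$:
\begin{enumerate}[(i)]
\item $|\cF_{\psi,u}|\ge q^{-s_u-1/4}|\cF|$;
\item $\psi(u)$ has degree at most $q^{\nu-s_u+1/2}$ in $G_t$;
\item for every edge $uv$ of $J[U]$ with $s_u\le s_v$, the vertex $\psi(u)$ forms an exceptional pair with at most $q^{s_v-s_u+1/2}$ vertices of $S_v$.
\end{enumerate}
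Indeed, fix $u$.
The families $\cF_{\psi,u}$ partition $\cF$ into $O(q^{s_u})$ classes, so (i) fails for a proportion $O(q^{-1/4})$ of $\cF$.
By double counting, (ii) or (iii) fails for at most $O((\log n)^4q^{s_u-1/2})\le q^{s_u-1/4}$ values of $\psi(u)$.
By~\eqref{eq extremal}, the maps taking these values form a proportion at most $q^{-\kappa/4}$ of $\cF$.
This proves the claim, and we fix such a map $\psi$.

By (i) and~\eqref{eq extremal}, every $u\in U$ satisfies
\begin{equation}\label{eq pin}
\sum_{v\in U}\big(s_v-s_v(\cF_{\psi,u})\big)\le\frac{s_u+1/4}{\kappa}.
\end{equation}
We use this inequality twice.
First, if $uv\in X(\psi)$ and $s_u\le s_v$, then by (iii) the term of $v$ in~\eqref{eq pin} is at least $s_u-1/2$.
As $s_u\ge1$, there are at most $3/\kappa\le3\delta$ such vertices $v$ for each $u$.
Thus $|X(\psi)|\le3\delta|U|$.
Second, call an edge $uv$ of $J[U]$ \emph{heavy} if $s_u+s_v\ge\nu+\delta+1$.
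For such an edge, (ii) shows that the term of $v$ in~\eqref{eq pin} is at least $\delta$.
Hence every vertex lies in at most $2\nu/(\kappa\delta)=2\delta$ heavy edges, and there are at most $\delta|U|$ heavy edges in total.

Delete $X(\psi)$ and the heavy edges.
The map $\psi$ sends the remaining edges of $J[U]$ to non-exceptional edges of $G_t$.
By Lemma~\ref{lemma exceptional}, every $Y\subseteq U$ now spans at most $\sum_{v\in Y}\lceil s_v\rceil$ edges.
By Lemma~\ref{lemma hakimi}, we can orient the remaining edges inside $U$ so that each $v$ has at most $\lceil s_v\rceil$ out-neighbours in $U$.
Orient the edges leaving $U$ as in (R1).
By~\eqref{eq outdeg}, all out-degrees are at most $\mu+2$.
As no heavy edge remains, all sums in (R3) are at most $\nu+\delta+3$.

Finally, at each vertex of $U$, delete $\lceil\delta\rceil+3\le5\delta$ outgoing arcs, or all of them if there are fewer, giving priority to the arcs inside $U$.
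All out-degrees are now at most $\max(\mu-2,0)$, so (R2) holds.
The tail of any surviving arc inside $U$ has lost $\lceil\delta\rceil+3$ out-neighbours in $U$, so (R3) holds as well.
We deleted at most $9\delta|U|$ edges in total.
\end{proof}

\noindent
\textbf{Stage 3: assembling the orientation.}\\

\noindent
Delete from $H$ the late edges of $\varphi$, and every edge whose image is accepted at a round at which some vertex freezes.
This removes at most $3\delta k+1+k\le5\delta k$ edges.
Call the resulting graph $H^*$.

\begin{lemma}\label{lemma peel}
For every non-empty set $Z\subseteq V(H)$, the graph $H^*[Z]$ has a removable set.
\end{lemma}
\begin{proof}
Let $s\le t+1$ be the last round at which a vertex of $Z$ freezes, and let $T$ be the set of vertices of $Z$ that freeze at round $s$.
By the definition of $H^*$, the image of every edge of $H^*[Z]$ meeting $T$ is accepted before round $s$.
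If $s=0$, there is no such edge and $T$ is removable.

Otherwise, let $P\supseteq Z\setminus T$ be the set of vertices of $H$ that freeze before round $s$.
The set $T$ could not be added to $P$ at the end of round $s-1$, so $N_{s-1}(T\mid P)>q^{3\delta|T|}$.
Every edge of $H^*[Z]$ meeting $T$ belongs to $H_{s-1}[P\cup T]$.
Hence Lemma~\ref{lemma removable} applies with $J=H^*[Z]$.
\end{proof}

By Lemma~\ref{lemma peel}, we can partition $V(H)$ into sets $U_1,U_2,\ldots$ such that $U_i$ is removable in $H^*[U_i\cup U_{i+1}\cup\ldots]$.
Perform the corresponding deletions, at most $9\delta k$ in total, and orient the remaining graph $H'$ accordingly.
By (R1), every directed cycle lies inside a single set $U_i$.
Therefore (R2) and (R3) give $\Phi_L(H')\le\nu$.
Since $H'$ misses at most $14\delta k$ edges of $H$, this proves Theorem~\ref{thm main}(b).

\begin{remark}\label{rem query}
For $L=\infty$, set $q=1/p$.
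In Section~\ref{sec upper} we bounded the number of named pairs, so querying these pairs proves (a).
For (b), an algorithm making $q^\nu$ queries visits at most $2q^\nu$ vertices, so it can be run on $G(n,1/q)$ with $n=\lceil q^{\nu+2}\rceil$.
Regard each query as a round, and let $G_s$ be the graph of edges found up to round $s$.
Suppose that the observer announces only pairs that have not been queried.
The supermartingale in Lemma~\ref{lemma announce} shows that the probability of announcing at least $m$ pairs, all of which are edges, is at most $q^{-m}$.
Also, $G(n,1/q)$ can be coupled as a subgraph of $G(n,2/q)$.
These were the only properties of the process that we used, so the proof applies with $\nu+2$ in place of $L$.
\end{remark}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor graphon}]
Write $\Phi=\Phi_\infty$ and $\beta_k=\beta_{L_k}(H_k)$.
As $L_k\ge k$, Theorem~\ref{thm main}(a) gives $\beta_k\le\Phi(H_k)\le k-1$.
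By Theorem~\ref{thm main}(b), after the deletion of at most $14k^{5/3}$ edges, $H_k$ has an orientation of cost at most $\beta_k+1$.

Fix $M$ and choose $M$ vertices of $H_k$ uniformly at random.
They induce a graph distributed as $H_M$, which contains a deleted edge with probability $O(M^2k^{-1/3})$.
For a chosen vertex $v$, count the arcs, and the cyclic arcs, from $v$ to other chosen vertices.
By Hoeffding's inequality, with probability at least $1-2M\mathrm e^{-2M^{1/3}}$ these counts are at most $Md^+(v)/k+M^{2/3}$ and $Mc^+(v)/k+M^{2/3}$ for every chosen $v$.
An arc that is cyclic in the induced orientation is also cyclic in the original one.
Hence
\[\frac{\E\,\Phi(H_M)}{M}\le\liminf_{k\to\infty}\frac{\E\,\beta_k}{k}+2M^{-1/3}+2M\mathrm e^{-2M^{1/3}}.\]
Let $M\to\infty$ and recall that $\beta_k\le\Phi(H_k)$.
It follows that $\E\,\Phi(H_k)/k$ converges and that $\E|\Phi(H_k)-\beta_k|=o(k)$.

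Finally, turning a vertex $v$ into a sink shows that $\Phi(J-v)\le\Phi(J)\le\Phi(J-v)+1$ for every graph $J$.
By Azuma's inequality for the vertex exposure martingale, $(\Phi(H_k)-\E\,\Phi(H_k))/k$ tends to 0 in probability.
\end{proof}

The next lemma deals with the deleted edges in both remaining proofs.

\begin{lemma}\label{lemma source}
Let $F\subseteq E(H)$, and fix an orientation of $H-F$ with out-degrees at most $x$.
Let $\rho>0$, and let $X$ be a set of more than $2\rho$ vertices which meets at most $\rho^2$ edges of $F$ and receives no arc from outside.
Then there is a non-empty set $Y\subseteq X$ such that all arcs inside $Y$ are cyclic, and every $v\in Y$ lies in at most $\rho$ edges of $F$ and has at least $\deg_H(v)-x-3\rho$ in-neighbours in $Y$.
\end{lemma}
\begin{proof}
Remove from $X$ the at most $2\rho$ vertices lying in more than $\rho$ edges of $F$.
Let $Y$ be a strong component of the remaining part of $X$ that receives no arc from the other components.
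Every $v\in Y$ has at least $\deg_H(v)-x-\rho$ in-neighbours, and each of them was removed or lies in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor regular}]
Set $g(y)=2\sqrt{(a_1-y)(a_2-y)}$ for $y\le a_1$ and $g(y)=0$ for $y>a_1$.
The function $g$ is non-increasing, and its unique fixed point is $\nu_0\in\big(\tfrac{a_1a_2}{a_1+a_2},a_1\big)$.
We must show that the limit equals $\max(\nu_0,g(\ell))$.

For the upper bound, fix $y$ with $\tfrac{a_1a_2}{a_1+a_2}<y<\min(\ell,\nu_0)$.
Set $z_i=a_i-y$ and $x=\sqrt{z_1z_2}$, and note that $x<y$.
Say that a vertex has type $i$ if its degree is $(a_i+o(1))d$; when $a_1=a_2$, the types play no role.
Form a set $U$ by including each vertex of type $i$ independently with probability $(x+z_{3-i})/a_{3-i}$.
By Chernoff's inequality, we may choose $U$ so that every vertex of type $i$ has $(x+z_i+o(1))d$ neighbours in $U$ and $(y-x+o(1))d$ neighbours outside $U$.

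For each edge inside $U$, give the share $x/(x+z_i)$ to its end of type $i$.
The two shares sum to 1 because $x^2=z_1z_2$.
By Lemma~\ref{lemma hakimi}, the graph $H_d[U]$ has an orientation with out-degrees at most $(x+o(1))d$.
Orient the edges leaving $U$ away from $U$, and orient the other edges acyclically.
All out-degrees are at most $(y+o(1))d<\ell d$, and the cost is at most $(\max(y,g(y))+o(1))d$.
It remains to apply Theorem~\ref{thm main}(a) and let $y$ tend to $\min(\ell,\nu_0)$.

For the lower bound, let $\beta_{\ell d}(H_d)/d$ converge to some $\gamma$ along a subsequence, and set $y=\min(\gamma,\ell)$.
It suffices to show that $\gamma\ge g(y)$, since this implies both $\gamma\ge\nu_0$ and $\gamma\ge g(\ell)$.
We may assume that $y<a_1$.
By Theorem~\ref{thm main}(b), after the deletion of $o(d^2)$ edges, there is an orientation of cost at most $(\gamma+o(1))d$ with out-degrees at most $(y+o(1))d$.
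Take the set $Y$ from Lemma~\ref{lemma source} with $X=V(H_d)$ and $\rho=o(d)$, and count the directed paths of length two inside $Y$.
Every vertex of $Y$ is the end of at least $((a_1-y)(a_2-y)-o(1))d^2$ such paths.
On the other hand, every vertex $u\in Y$ is the start of at most $c^+(u)\max_vc^+(v)\le(\gamma^2/4+o(1))d^2$ of them, where $v$ ranges over the out-neighbours of $u$ in $Y$.
Hence $\gamma\ge g(y)$.
\end{proof}

\section{Proof of the hardness result}

We prove Theorem~\ref{thm hard} by a reduction from the NP-complete problem~\cite{Kar} of deciding whether a graph $\Gamma$ on $N$ vertices contains $K_r$, where $3\le r\le N$.
Set
\[c=100N,\qquad m=c^{24},\qquad R=rN+\tbinom r2,\qquad \sigma=\frac{R}{2c},\qquad \lambda=c+r-2\sigma,\]
and note that $\sigma\le N/100$.

Let $H_0$ be the following graph on $A\cup B\cup D$.
The sets $A$ and $B$ are independent and have size $cm$.
The graph $H_0[D]$ is obtained from $\Gamma$ by replacing each vertex with an independent set of size $m$ and each edge with a complete bipartite graph.
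The set $B$ is completely joined to $A\cup D$, and there are no edges between $A$ and $D$.
Set $j_v=c/2+\sigma$ for $v\in A\cup B$ and $j_v=c-N$ for $v\in D$.

The graph $H$ consists of $m$ disjoint copies of $H_0$ and an independent set $Z$ of size $2cm$.
Each vertex $v$ of each copy is joined to as many vertices of $Z$ as needed to make its degree $\lfloor(\lambda+j_v)m\rfloor$.
This is possible because all degrees in $H_0$ lie between $cm$ and $(c+N)m$.
The graph $H$ can be constructed in polynomial time, so Theorem~\ref{thm hard} follows from the next two lemmas, in which $L\in\{|V(H)|,\infty\}$.

\begin{lemma}
If $\Gamma$ contains $K_r$, then $\beta_L(H)\le\lambda m+2$.
\end{lemma}
\begin{proof}
In each copy of $H_0$, let $K\subseteq D$ be the set of $rm$ vertices corresponding to a clique, and let $U=A\cup B\cup K$.
Give the share $1/2-\sigma/c$ of each edge between $A$ and $B$ to its end in $A$.
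Give the share $R/(rc)$ of each edge between $K$ and $B$ to its end in $K$.
Split the edges inside $K$ equally.
The total shares of the vertices in $A$, $B$ and $K$ are, respectively,
\[(c/2-\sigma)m,\qquad(c/2+r-\sigma)m\qquad\text{and}\qquad(N+r-1)m.\]
In all three cases, the total share of $v$ equals its degree in $H_0[U]$ minus $j_vm$.
Moreover, the total shares of two adjacent vertices sum to at most $\lambda m$.

Orient $H_0[U]$ using Lemma~\ref{lemma hakimi}.
Orient the edges leaving $U$ away from $U$, the edges meeting $Z$ towards $Z$, and the edges inside $D\setminus K$ acyclically.
Every vertex $v\notin Z$ has in-degree at least $j_vm-1$, and hence out-degree at most $\lambda m+1$.
Every directed cycle lies inside one of the sets $U$.
Thus the cost is at most $\lambda m+2$, and Theorem~\ref{thm main}(a) applies.
\end{proof}

\begin{lemma}
If $\Gamma$ does not contain $K_r$, then $\beta_L(H)\ge\lambda m+10$.
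\end{lemma}
\begin{proof}
Suppose otherwise, and apply Theorem~\ref{thm main}(b) with $\nu=\lambda m+10\le4cm/3$.
From the resulting orientation, delete in addition the at most $\nu|Z|$ arcs leaving $Z$.
Since $|V(H)|\le3cm^2$, some copy of $H_0$ meets at most $\rho^2$ deleted edges, where $\rho=10(cm)^{5/6}$.
Set $\eta=4\rho/m$, so that $10/m\le\eta\le1/(10c)$.
Lemma~\ref{lemma source} gives a non-empty set $Y$ in this copy in which all arcs are cyclic, and every vertex $v$ lies in at most $\rho$ deleted edges and has at least $(j_v-\eta)m$ in-neighbours.

Write $|Y\cap A|=a_1m$, $|Y\cap B|=a_2m$ and $|Y\cap D|=ym$, and let $hm^2$ be the number of edges of $H_0[Y\cap D]$.
In $H_0$, a vertex of $A\cup D$ has at most $Nm$ neighbours outside $B$, and a vertex of $B$ has at most $Nm$ neighbours outside $A$.
The bound on the in-degrees therefore implies that $a_1,a_2\ge c/3$.
Define
\[w=2c-a_1-a_2\ge0\qquad\text{and}\qquad\Delta=yN+h-R.\]

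First, summing the in-degrees over $Y$ gives
\[a_1a_2+a_2y+h\ge(a_1+a_2)(c/2+\sigma)+y(c-N)-3c\eta.\]
We have $(a_1+a_2)c/2-a_1a_2=\big(a_1(c-a_2)+a_2(c-a_1)\big)/2\ge cw/6$ and $(a_1+a_2)\sigma=R-w\sigma$.
As $a_2\le c$ and $\sigma\le c/42$, it follows that
\begin{equation}\label{eq hard1}
\Delta\ge cw/7-3c\eta.
\end{equation}

Second, let $x_1m$ and $x_2m$ be the average numbers of out-neighbours in $Y$ of the vertices in $Y\cap A$ and in $Y\cap B$.
All but a proportion $3\rho/(cm)$ of the pairs between these two sets are cyclic arcs.
The out-degrees in $Y$ of the two ends of a pair sum to at most $\nu$ if it is an arc, and to at most $2\nu$ otherwise.
Hence $x_1+x_2\le(1+3\rho/(cm))\nu/m\le\lambda+2\eta$.
Inside $Y$, there are at least $(a_1a_2-c\eta)m^2$ arcs between $A$ and $B$, and at least $(y(c-N-\eta)-h)m^2$ arcs from $B$ to $D$.
Therefore
\[a_1a_2+y(c-N)-h-2c\eta\le a_1x_1+a_2x_2\le c(\lambda+2\eta).\]
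Using $a_1a_2\ge c^2-cw$ and $c\lambda=c^2+rc-R$, and then~\eqref{eq hard1}, we obtain
\begin{equation}\label{eq hard2}
y-r\le w+\Delta/c+4\eta\le8\Delta/c+25\eta.
\end{equation}
The right-hand side is non-negative by~\eqref{eq hard1}.

Third, $H_0[D]$ contains no $K_r$, so Tur\'an's theorem gives
\[\Delta\le yN+\frac{r-2}{2(r-1)}\,y^2-R.\]
As a function of $y\in[0,N]$, this bound is increasing, has derivative at most $2N$, and is at most $-1/2$ at $y=r$.
Together with~\eqref{eq hard2}, this gives
\[\Delta\le-\frac12+2N\Big(\frac{8\Delta}{c}+25\eta\Big)\le-0.45+0.16\,\Delta.\]
Thus $\Delta<-1/2$.
However, \eqref{eq hard1} gives $\Delta\ge-0.3$, a contradiction.
\end{proof}

\small
\normalsize

\end{document}
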